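\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Twisted cylinders and singular fibers of del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto proved that a del Pezzo fibration $\pi:V\to W$ has a vertical cylinder exactly when it has degree at least $5$ and a rational section. We prove that the same criterion governs all cylinders, vertical or twisted, once the discriminant of $\pi$ is large in an explicit sense. There is no restriction on the degree, on the dimension of the base or on the terminal singularities of $V$, and $V$ may be rational. We deduce that in degree at least $2$ the criterion characterizes the fibrations all of whose models contain a cylinder, and we show that this fails in degree $1$. In each degree $d\leq4$, we obtain rational threefold del Pezzo fibrations without any cylinder.
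\end{abstract}
\maketitle

\section*{Introduction}

A \emph{cylinder} in a complex variety is an open subset of the form $Z\times\A^1$. Such subsets correspond to additive group actions on affine cones \cite{KPZ}, and much work has gone into finding them in Mori fiber spaces; see the survey \cite{CPPZ}. In this article a \emph{del Pezzo fibration} is a Mori fiber space $\pi:V\to W$ of relative dimension two with $\dim W\geq1$. In particular $V$ is projective, $\Q$-factorial and terminal. The generic fiber $S$ is a smooth del Pezzo surface of Picard number one over $K=\C(W)$, and $d=K_S^2$ is the \emph{degree} of $\pi$. A cylinder in $V$ is \emph{vertical} if $\pi$ is constant on the curves $\{z\}\times\A^1$, and \emph{twisted} otherwise.

By \cite[Theorem 1]{DK}, a vertical cylinder exists if and only if $d\geq5$ and $\pi$ has a rational section. Sawahara obtained analogous criteria for generic fibers which are weak del Pezzo surfaces, Du Val del Pezzo surfaces or arbitrary smooth surfaces \cite{Sw1,Sw2,Sw3}, and certain log del Pezzo surfaces are treated in \cite{KLS}. These results depend on the generic fiber alone and say nothing about twisted cylinders, which do occur in each degree $d\leq4$ \cite[Theorem 2]{DK}. To our knowledge, twisted cylinders have so far been excluded only through irrationality theorems, such as those of \cite{Al,Pu,AK,KO}. We give an obstruction which also applies when $V$ is rational.

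\begin{defn*}
The \emph{discriminant} of $\pi$ is the reduced sum $\Delta$ of the prime divisors of $W$ over whose generic points $\pi$ is not smooth. A \emph{model} of $\pi$ is a del Pezzo fibration $V'\to W'$ with $\C(W')=K$ and generic fiber $S$.
\end{defn*}

\begin{thm}\label{thm:main}
Let $\pi:V\to W$ be a del Pezzo fibration of degree $d$. Suppose that there is a $\Q$-divisor $0\leq\Theta\leq\frac1{960}\Delta$ such that $(W,\Theta)$ is log canonical and $K_W+\Theta$ is pseudo-effective. Then $V$ contains a cylinder, vertical or twisted, if and only if $d\geq5$ and $\pi$ has a rational section.
\end{thm}

For instance, a del Pezzo fibration over $\PP^1$ of degree at most $4$ which contains a cylinder has fewer than $1920$ singular fibers. The hypothesis resembles Sarkisov's condition for conic bundles \cite{Sa}. However, $\Delta$ counts all singular fibers, including those which disappear on another model, so the hypothesis does not imply irrationality. We have not determined the optimal constant. It is larger than $16$, because a general pencil of cubic surfaces in $\PP^3$ gives a cylindrical fibration with $32$ singular fibers.

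Theorem \ref{thm:main} leads to a strengthening of \cite[Theorem 1]{DK} with no assumption on the discriminant.

\begin{thm}\label{thm:models}
a) Let $\pi$ be a del Pezzo fibration of degree $d$. If $d=1$, assume that $S_{\overline K}$ has a cuspidal anticanonical curve. Then every model of $\pi$ contains a cylinder if and only if $d\geq5$ and $\pi$ has a rational section.

b) There is a del Pezzo fibration of degree $1$ over $\PP^1$ all of whose models contain a cylinder.
\end{thm}

\begin{cor}\label{cor:rational}
For each $d\leq4$ there are two del Pezzo fibrations of degree $d$ over $\PP^1$ with the same generic fiber, one of which contains $\A^3$ while the other contains no cylinder.
\end{cor}

Section \ref{sec:count} contains the proof of Theorem \ref{thm:main}. As in \cite{DK}, we study the mobile linear system defined by a cylinder. When its singularities are mild, a semipositivity theorem produces anticanonical sections of bounded degree, much as in the work of Codogni and Patakfalvi \cite{CP}, and the Weierstrass invariants of these sections count the singular fibers. Otherwise $d$ is $4$ or $8$ and we pass to a conic bundle. In Section \ref{sec:examples} we create singular fibers by fiberwise modifications and prove Theorem \ref{thm:models} and Corollary \ref{cor:rational}.

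\section{Twisted cylinders and the discriminant}\label{sec:count}

For a resolution $Y\to W$, let $\Delta_Y$ be the proper transform of $\Delta$ and let $\mathrm{Exc}_Y$ be the reduced exceptional divisor. We will prove the following statement.

\begin{prop}\label{prop:main}
Suppose that $V$ contains a cylinder but no vertical cylinder. Then every resolution of $W$ is dominated by a resolution $Y$ on which $K_Y+\frac1{960}\Delta_Y+\mathrm{Exc}_Y$ is not pseudo-effective.
\end{prop}

Under the hypothesis of Theorem \ref{thm:main}, this divisor is the pull-back of $K_W+\Theta$ plus an effective divisor. So Theorem \ref{thm:main} follows from the proposition and \cite[Theorem 1]{DK}.

For the rest of this section we fix a twisted cylinder $Z\times\A^1\subset V$, and we assume that $d\leq4$ or $S(K)=\emptyset$. Log discrepancies are denoted by $A$. The \emph{multiplicity} of a prime divisor $Q$ lying over a prime divisor $P$ is its coefficient in the pull-back of $P$. Since $\pi$ is a Mori fiber space, each prime divisor of $V$ which does not dominate $W$ is the only one lying over some prime divisor of $W$.

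\subsection{Base change to the generic line of the cylinder}\label{sub:setup}

Let $\overline Z$ be a smooth projective model of $Z$. Choose a resolution $Y$ of $W$ and a smooth projective variety $X$ with birational morphisms to $V$ and to $\overline Z\times\PP^1$, such that the induced map $f:X\to Y$ is a morphism. Let $\sigma:\tilde S\to S$ be the induced morphism of generic fibers. Let $k$ be an algebraic closure of $\C(Z)$, let
\[
\varphi:B=\PP^1_k\longrightarrow X
\]
be the geometric generic fiber of $\rho:X\to\overline Z$, and put $L=k(B)$. For $t\in B(k)$, the point $\varphi(t)$ is the generic point either of $X$ or of a prime divisor $Q$, and in the latter case $\ord_t\varphi^*Q=1$. The cylinder enters through the fact that \emph{$Q$ is a divisor of $V$ whenever $t\neq\infty$}.

The restriction of a divisorial valuation to a subfield is trivial or a multiple of a divisorial valuation. After blowing up $Y$ and $X$, we may therefore assume that all the points $f\varphi(t)$ have codimension at most one. If $\varphi(t)$ is the generic point of a divisor lying over a divisor of $Y$, let $e_t$ be its multiplicity. Otherwise put $e_t=0$. We write $D\cdot B$ for the degree of the pull-back to $B$ of a divisor $D$ on $X$ or on an image of $X$. It is nonnegative if $D$ is pseudo-effective.

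The sheaf $T_f=\ker(df)$ is a subbundle of $T_X$ in codimension one. Put
\[
\kappa=-\deg\varphi^*T_f,\qquad
\varepsilon=\begin{cases}1&\text{if }e_\infty=0,\\0&\text{if }e_\infty>0,\end{cases}
\qquad\kappa^+=\kappa+\varepsilon.
\]
As the cylinder is twisted, $d\rho$ embeds $\varphi^*T_f$ in a trivial bundle, so $\kappa\geq0$. Away from the $f$-exceptional divisors, $K_{X/Y}\sim-\det T_f+\sum(e_Q-1)Q$, where $e_Q$ is the multiplicity of $Q$. Since $K_X\cdot B=-2$, we get
\begin{equation}\label{eq:KY}
-K_Y\cdot B=1+\kappa^++e_\infty+\sum_{t\neq\infty,\ e_t>0}(e_t-1).
\end{equation}

\begin{lem}\label{lem:basechange}
Let $f$ be a dominant morphism of smooth varieties, $Q$ a prime divisor over a prime divisor $P$, and $R$ a discrete valuation ring dominating $\OO_P$. Consider the normalized base change of $f$ to $R$, near a point lying over the generic point of $Q$. If its special fiber has multiplicity one there, for instance if a section passes through the point, then it is smooth over $R$ and its relative tangent sheaf is the pull-back of $T_f$.
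\end{lem}

\begin{proof}
In \'etale coordinates $f$ is given by $(x,y,z)\mapsto(x^e,y)$, where $y$ and $z$ are tuples. The normalized base change is locally the affine space with coordinates $z$ over the normalization of $R[x]/(x^e-r)$, for some nonzero $r\in R$.
\end{proof}

Let $X_B$ be the normalization of $X\times_YB$. Its generic fiber is $\tilde S_L$, and $\varphi$ defines a section of $X_B\to B$. If $e_t=1$, let $\Omega_t$ be the set of those components of the fiber of $X_B$ over $t$ whose generic point lies over $\varphi(t)$. If $e_t\neq1$, let $\Omega_t$ consist of the component which meets the section. All elements of $\Omega_t$ have multiplicity one, and we regard them as valuations of $L(S)$.

We say that a point $t$ with $e_t=1$ is \emph{good} if, over some discrete valuation ring $R$ dominating $\OO_{B,t}$ in a finite extension of $L$, the surface $S$ extends to a smooth family of del Pezzo surfaces whose special fiber is the only element of $\Omega_t$.

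\begin{prop}\label{prop:count}
At most $960\kappa^+$ points $t$ with $e_t=1$ fail to be good.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:main}, assuming Proposition \ref{prop:count}]
Let $\Sigma$ be the set of points $t\neq\infty$ mapped into $\Delta_Y$. No point of $\Sigma$ is good. Indeed, at a good point $V\times_W\Spec R$ is Cohen--Macaulay with generically reduced special fiber, hence normal. It is isomorphic in codimension one to the smooth family, and both have relatively ample anticanonical divisor. So they are isomorphic and $\pi$ is smooth over the image of $t$.

Using $e_t\leq2(e_t-1)$ for $e_t\geq2$, we obtain
\[
\sum_{t\in\Sigma}e_t\leq960\Big(\kappa^++\sum_{t\neq\infty,\ e_t>0}(e_t-1)\Big).
\]
No point $t\neq\infty$ is mapped into $\mathrm{Exc}_Y$, and $\infty$ contributes at most $e_\infty$ to $(\frac1{960}\Delta_Y+\mathrm{Exc}_Y)\cdot B$. Hence $(K_Y+\frac1{960}\Delta_Y+\mathrm{Exc}_Y)\cdot B\leq-1$ by \eqref{eq:KY}.
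\end{proof}

\subsection{The linear system of a twisted cylinder}

Pull back to $X$ a sufficiently divisible very ample linear system on $\overline Z$. Its members have degree zero on $B$. Its restriction to $\tilde S$ is base point free and defines a generically finite map, because the cylinder is twisted. Its image on $S$ is a mobile system $\mathcal M\subset|-\mu K_S|$ with $\mu\geq2$. Put $M=\frac1\mu\mathcal M$.

\begin{lem}\label{lem:dichotomy}
Either $(S,\frac87M)$ is klt, or $d\in\{4,8\}$ and $M$ has multiplicity $\nu>\frac76$ at a closed point of degree $d/4$.
\end{lem}

\begin{proof}
Suppose that the pair is not klt at a closed point of degree $e$, at which $M$ has multiplicity $\nu$. On a smooth surface over $\overline K$, an exceptional divisor computing a log canonical threshold is obtained by a weighted blow-up \cite{Kk}. So there is a monomial valuation $v$, with weights $(1,\alpha)$ and $\alpha\geq1$, such that $\frac87v(M)\geq1+\alpha$. We have $v(M)\leq\alpha\nu$. The local intersection number of two general members of $M$ is at least $v(M)^2/\alpha$ and at most $d/e$. Thus
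\[
4\leq\frac{(1+\alpha)^2}{\alpha}\leq\frac{64}{49}\cdot\frac de,
\]
and $d>3e$. If $e=1$, then $d=4$ by our assumption on $S$. Otherwise $e=2$ and $d\geq7$. Then $d=8$, since a del Pezzo surface of degree $7$, or a Severi--Brauer surface with a point of degree $2$, has a rational point. In both cases $(1+\alpha)^2/\alpha\leq\frac{256}{49}<\frac{16}3$. So $\alpha<3$ and $\nu\geq\frac78(1+\frac1\alpha)>\frac76$.
\end{proof}

We prove Proposition \ref{prop:count} separately in these two cases.

\subsection{The log terminal case}

Assume that $(S,\frac87M)$ is klt, and put $m=8\kappa^+$. We view a pluri-anticanonical section of $S_L$ as a rational section of a power of the relative anticanonical bundle of any model over $B$. This defines its order along the elements of $\Omega_t$. An anticanonical section twisted by $\OO_B(m)$ is called \emph{integral} if it is regular along all elements of all the sets $\Omega_t$.

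\begin{lem}\label{lem:sections}
The integral sections span $H^0(S_L,-K_{S_L})$ over $L$.
\end{lem}

\begin{proof}
We use the following case of \cite[Variant 1.6]{PS}. Let $p:\mathcal Y\to\PP^1$ be a surjective morphism from a smooth projective variety, $(\mathcal Y,\Psi_0)$ a log canonical pair and $r\geq1$ an integer. If $N$ is a Cartier divisor with $N\sim_\Q r(K_{\mathcal Y/\PP^1}+\Psi_0)+p^*H$ for a $\Q$-divisor $H$ of nonnegative degree, then $p_*\OO(N)$ is globally generated.

Let $s\in H^0(S,-\mu K_S)$ define a general member $\mu D$ of $\mathcal M$, so that $(S,\frac87D)$ is klt. View $s$ as a rational section of $(\det T_f)^{\otimes\mu}$ on $X$. The horizontal part $D^\sharp$ of $\frac1\mu\dv s$ is the closure of $\sigma^*D-K_{\tilde S/S}$. Its coefficients are less than $1$, and only its component at $\varphi(\infty)$, if there is one, can meet $B$. So $D^\sharp\cdot B\leq\varepsilon$. By Lemma \ref{lem:basechange}, $s$ has the same order $\mu a_t$ along all elements of $\Omega_t$, and $\sum a_t$ is the degree on $B$ of the vertical part of $\frac1\mu\dv s$. Therefore
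\[
a:=-\sum_ta_t=\kappa+D^\sharp\cdot B\leq\kappa^+.
\]

Let $p:\mathcal Y\to B$ be a sufficiently high resolution of $X_B$, with fibers $\mathcal Y_t$. Let $N_0$ be the closure of the relative canonical divisor of its generic fiber over $S_L$. Viewing $s$ now as a rational section of $-\mu K_{\mathcal Y/B}$, put
\[
\Psi=\tfrac87\Big(\tfrac1\mu\dv s-\sum_ta_t\mathcal Y_t\Big)+\tfrac17N_0,\qquad
N=-K_{\mathcal Y/B}+N_0-7\lfloor\Psi\rfloor.
\]
We may assume that $\Psi$ has simple normal crossing support. If $\Phi$ is the class of a fiber, then
\[
N+m\Phi\sim_\Q7(K_{\mathcal Y/B}+\{\Psi\})+(m-8a)\Phi,
\]
so $p_*\OO(N)\otimes\OO_B(m)$ is globally generated. The horizontal part of $\Psi$ is the crepant pull-back of the klt boundary $\frac87D$. Hence the horizontal part of $-\lfloor\Psi\rfloor$ is effective and exceptional, and the generic fiber of $p_*\OO(N)$ is $H^0(S_L,-K_{S_L})$. Finally $\Psi$ has coefficient zero along each element of $\Omega_t$, so the global sections are integral.
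\end{proof}

If an anticanonical section $s$ has a smooth zero curve $C_s$, the residue of $s^{-1}$ is a nonzero regular $1$-form on this curve of genus one. The Jacobian of $C_s$ has a unique equation $y^2=4x^3-g_2(s)x-g_3(s)$ for which this form corresponds to $dx/y$. For a scalar $\lambda$ we have $g_i(\lambda s)=\lambda^{2i}g_i(s)$.

\begin{lem}\label{lem:weierstrass}
If $C_s$ is smooth and $s$ is regular along some $Q\in\Omega_t$, then $g_2(s)$ and $g_3(s)$ are regular at $t$.
\end{lem}

\begin{proof}
Since $Q$ has multiplicity one, we may replace $B$ by a finite cover and assume that $C_s$ has a rational point. Choose a smooth projective model $p:\mathcal Y\to B$ of $S_L$ on which $Q$ is a divisor and the closure $\mathcal C$ of $C_s$ is smooth. The sheaves $p_*\omega_{\mathcal Y}$ and $R^1p_*\omega_{\mathcal Y}$ are torsion free \cite[Theorem 2.1]{Ko} and generically zero, hence zero. So the residue map $p_*\omega_{\mathcal Y/B}(\mathcal C)\to p_*\omega_{\mathcal C/B}$ is an isomorphism. Let $\omega$ generate its source at $t$. Its residue is a N\'eron differential, that is, the invariant differential of a minimal Weierstrass equation. Thus the $g_i(\omega^{-1})$ are regular at $t$. Write $s=\lambda\omega^{-1}$. Then $\lambda=s\omega$ is regular along $Q$, hence at $t$, and the lemma follows.
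\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count} in the log terminal case]
By Lemma \ref{lem:sections}, we can choose integral sections $s_0,s_1$ spanning a general anticanonical pencil. It has $d$ distinct base points and all its members are geometrically integral. (For $d\geq3$ it is a Lefschetz pencil, for $d=2$ it avoids the bitangents of the branch quartic, and for $d=1$ all anticanonical curves are integral.) After a finite extension of $L$, blowing up the base points gives a smooth Weierstrass surface
\begin{equation}\label{eq:W}
y^2=4x^3-g_2(u)x-g_3(u),\qquad g_i(u)=g_i(u_0s_0+u_1s_1).
\end{equation}
By Lemma \ref{lem:weierstrass}, applied to general $u\in k^2$, the binary form $g_i(u)$ of degree $2i$ has its coefficients in $H^0(B,\OO_B(2im))$.

The pairs of binary forms $(g_2,g_3)$ for which \eqref{eq:W} is singular form an irreducible hypersurface. Give the coefficients of $g_i$ weight $2i$. The weight of the equation of this hypersurface is the number of singular members in a general family with $g_i\in H^0(\PP^1_u\times\PP^1,\OO(2i,2i))$. In such a family, a singular point lies over the curve $g_2^3=27g_3^2$, of bidegree $(12,12)$. On the normalization of that curve it is a zero of the section $x\partial_ug_2+\partial_ug_3$ of $\OO(4,6)$, where $x$ is the multiple root of the cubic. So the weight is at most $12\cdot4+12\cdot6=120$. Consequently \eqref{eq:W} has smooth reduction at all but at most $120m=960\kappa^+$ points of $B$.

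It remains to see that a point $t$ of smooth reduction with $e_t=1$ is good. Extend $\OO_{B,t}$ to a ring $R$ over whose fraction field the base points are defined, and let $\mathcal W$ be the smooth family \eqref{eq:W} over $R$. Its special fiber is a rational elliptic surface with integral fibers. Each of the $d$ exceptional curves specializes to a section plus some number $n$ of fibers, and $n=0$ because its self-intersection is $-1$. The resulting $(-1)$-curves are disjoint. Contracting them in the family gives a smooth model $\mathcal S$ of $S$ over $R$. The anticanonical class of its special fiber $\mathcal S_0$ pulls back to the sum of a fiber and the $d$ sections, so it is ample.

The sections $s_0,s_1$ are a common scalar multiple of a basis of $H^0(\mathcal W,-K_{\mathcal W/R})$. The scalar is a unit, since the corresponding residue is $dx/y$. Hence a general $k$-linear combination $s$ of $s_0,s_1$ defines a divisor $\mathcal C_s$ on $\mathcal S$ which meets $\mathcal S_0$ along a smooth moving curve. Suppose that some $Q\in\Omega_t$ differs from $\mathcal S_0$. For general $s$ its center is not a stratum of the normal crossing divisor $\mathcal C_s+\mathcal S_0$. As $Q$ has multiplicity one,
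\[
\ord_Qs=-A(Q;\mathcal S,\mathcal C_s+\mathcal S_0)<0,
\]
which contradicts the integrality of $s$. So $\Omega_t=\{\mathcal S_0\}$.
\end{proof}

\subsection{The conic bundle case}

Assume now that the second alternative of Lemma \ref{lem:dichotomy} holds. Let $S'\to S$ be the blow-up of the given point, with exceptional divisor $E$. Since $M$ is mobile and $\nu>1$, the point lies on no line if $d=4$, and its two geometric points lie on no common ruling if $d=8$. So $S'$ is a del Pezzo surface of degree $3$ or $6$ and Picard number two. It has a conic bundle $g':S'\to T_K$ over a curve of genus zero, whose geometric fiber class $G$ satisfies
\[
-K_{S'}\equiv E+\tfrac d4G.
\]
All closed fibers of $g'$ are reduced and irreducible over $K$. Let $\Lambda_0$ be the discriminant of $g'$, and let $\Lambda_1$ be the branch divisor of the double cover $E\to T_K$. These divisors are reduced. Their degrees are $5$ and $2$ if $d=4$, and $2$ and $0$ if $d=8$.

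We have $\nu<2$, because $\mathcal M$ is not composed with a pencil. Let $M'$ be the proper transform of $M/(2-\nu)$. Intersecting with $G$ and $E$ gives
\begin{equation}\label{eq:c}
M'\equiv-K_{S'}+cG,\qquad c=\frac d4\cdot\frac{\nu-1}{2-\nu}>\frac15.
\end{equation}

After blowing up $X$ further, we can factor $f$ as $X\xrightarrow{g}T\xrightarrow{h}Y$, where $T$ is a smooth projective model of $T_K$. As in \S\ref{sub:setup}, we arrange that all points $g\varphi(t)$ have codimension at most one. By Lemma \ref{lem:basechange}, the normalization of $T\times_YB$ is smooth over $B$ along the section $\Gamma$ defined by $g\varphi$. Resolve it and contract all fiber components which miss $\Gamma$. This gives a $\PP^1$-bundle $\mathcal T\to B$ on which
\[
\gamma:=\Gamma^2=\deg(g\varphi)^*T_h.
\]
For a divisor $\Lambda$ on $T_K$, we write $\Lambda\cdot\Gamma$ for the intersection number of $\Gamma$ with the closure of $\Lambda_L$ in $\mathcal T$. It equals the degree on $B$ of the closure of $\Lambda$ in $T$.

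\subsubsection{Divisors defined by invariants of binary forms}

Let $R$ be a discrete valuation ring with algebraically closed residue field of characteristic zero. Every vertical divisor of multiplicity one over $\PP^1_R$ is reached by successive blow-ups of smooth points of fiber components of multiplicity one. So it is the special fiber of a model isomorphic to $\PP^1_R$, obtained by elementary transformations.

\begin{lem}\label{lem:half}
Let $s$ be a section of $-jK_{\PP^1}$ over the fraction field of $R$, having the same order along two distinct divisors $Q,Q'$ of multiplicity one. On the model with special fiber $Q$, the closure of the zero divisor of $s$ has multiplicity at least $j$ at the center of $Q'$.
\end{lem}

\begin{proof}
Let $m_1\geq\dots\geq m_n$ be the multiplicities of this closure at the successive centers of $Q'$. Then $0=\ord_{Q'}s-\ord_Qs=\sum(m_i-j)$.
\end{proof}

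Let $s_1,\dots,s_l$ be nonzero sections of $-jK$ on the generic fiber of $g$. Let $I$ be a $\mathrm{PGL}_2$-invariant of $l$ binary forms of degree $2j$, homogeneous of degree $r>0$ in each of them. Then $I(s)=I(s_1,\dots,s_l)$ is a rational function on $T$, which we assume to be nonzero. View the $s_i$ as rational sections of $T_g^{\otimes j}$, and write
\[
\frac1{lj}\dv(s_1\cdots s_l)=H+H',\qquad\Xi=\frac1{lrj}\,g^*\dv I(s)-H',
\]
where $H$ is horizontal and $H'$ is vertical for $g$. Let $D$ be the $\Q$-divisor induced by $H$ on $S'$. This construction is an elementary form of Sarkisov's discriminant formula \cite{Sa} and of the canonical bundle formula \cite{Km}.

For a prime divisor $Q$ over a prime divisor $P'$ of $T$, let $\xi_Q$ be the coefficient of $Q$ in $\Xi$. It depends only on the valuation $Q$. Extend $\OO_{P'}$ so that some divisor $Q'$ over $Q$ has multiplicity one, and rescale the $s_i$ to primitive binary forms $s_i'$ on the model with special fiber $Q'$. By Lemma \ref{lem:basechange},
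\begin{equation}\label{eq:local}
\ord_{Q'}(Q)\,\xi_Q=\frac1{lrj}\ord I(s')\geq0.
\end{equation}
If $e_t>0$, we write $\xi_t$ for the coefficient of $\Xi$ at $\varphi(t)$.

\begin{lem}\label{lem:invariants}
There is an effective $\Q$-divisor $\Theta_I=\sum\theta_qq$ on $T_K$ with the following properties.

a) We have $g'^*\Theta_I\equiv K_{S'}+D+2G$.

b) If a divisor $Q$ over $S'$ lies over $q\in T_K$ with multiplicity $e$, then $\xi_Q=e(\theta_q-1)+A(Q;S',D)$.

c) If $0\leq\Lambda\leq\Theta_I$ and $\Lambda$ has coefficients at most $1$, then
\[
\Lambda\cdot\Gamma+\sum_{e_t>0}\xi_t\leq\kappa^++\gamma+H\cdot B.
\]
\end{lem}

\begin{proof}
The fibers of $g'$ are integral. So the analogue of $\Xi$ on $S'$ is the pull-back of a divisor $\Theta_I$, and it is $\Q$-linearly equivalent to $K_{S'/T_K}+D$. This gives a). On a smooth surface $S''$ birationally dominating $S'$, the relative tangent sheaf has class $-K_{S''/T_K}+\sum(e-1)Q$. Comparing the divisors of the $s_i$ on $S'$ and on $S''$ gives b).

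Put $R_g=\sum(e-1)Q$, where $Q$ runs over the divisors of $X$ which dominate $Y$ but not $T$, and $e$ is the multiplicity for $g$. For divisors lying over divisors of $Y$, the multiplicity for $f$ is the product of those for $g$ and $h$. So the equality $K_{X/Y}=K_{X/T}+g^*K_{T/Y}$ yields $\kappa+\gamma=-\deg\varphi^*T_g+R_g\cdot B$. Therefore
\[
(\Xi+R_g)\cdot B=\kappa+\gamma+H\cdot B.
\]
Suppose that $\varphi(t)$ is the generic point of a divisor $Q$ lying over a closed point $q\in T_K$. If $t\neq\infty$, then $Q$ is a curve on $S$, hence a fiber of $g'$. It contributes $\theta_q$ to the left hand side, which is at least its contribution to $\Lambda\cdot\Gamma$. If $t=\infty$, then $\varepsilon=1$, and $Q$ contributes at least $e-1$ to the left hand side and at most $e$ to $\Lambda\cdot\Gamma$. This proves c).
\end{proof}

\subsubsection{Three inequalities}

Let $\Sigma_0$ be the set of points $t$ with $e_t=1$ for which the divisor $Q=\overline{\varphi(t)}$ is geometrically reducible over $g(Q)$. For the other points with $e_t=1$, the divisor $Q$ is the special fiber of a smooth conic over $\OO_{g(Q)}$, by descent from the strict henselization. Let $\Sigma_1$ be the set of those among them for which the closure of $E$ in this conic is not \'etale over $\OO_{g(Q)}$.

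\begin{lem}\label{lem:three}
There is an effective $\Q$-divisor $\Lambda_2$ on $T_K$, of degree $\frac{11}5$ and with coefficients at most $1$, such that
\[
\Lambda_0\cdot\Gamma+\#\Sigma_0\leq4(\kappa^++\gamma),\qquad
\Lambda_1\cdot\Gamma+\#\Sigma_1\leq2(\kappa^++\gamma+\varepsilon),\qquad
\Lambda_2\cdot\Gamma\leq\kappa^++\gamma.
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:invariants} c) to three invariants.

First let $s_1,s_2$ define two general members of $\mathcal M$, and let $I=\mathrm{Res}$ be the resultant. Then $lrj=4j^2$ and $H\cdot B=0$. If $Q$ has multiplicity one and is geometrically reducible, each $s_i$ has the same order along all its geometric components. By Lemma \ref{lem:half}, the resultant of $s_1',s_2'$ has order at least $j^2$, so $\xi_Q\geq\frac14$. This applies to the points of $\Sigma_0$ and to the singular fibers of $g'$. Hence $\Theta_{\mathrm{Res}}\geq\frac14\Lambda_0$, and the first inequality follows.

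Next let $l=j=1$, let $s_1$ define $E$, and let $I$ be the discriminant. Then $H\cdot B\leq\varepsilon$, since $E$ is exceptional over $S$. By \eqref{eq:local}, $\Theta_I\geq\frac12\Lambda_1$ and $\xi_t\geq\frac12$ for $t\in\Sigma_1$. This gives the second inequality.

For the third, it suffices to find a divisor of degree at least $\frac{11}5$, with coefficients in $[0,1]$, which is bounded above by some $\Theta_I$ with $H\cdot B=0$. We then scale it down.

Suppose that $(S',M')$ is not log canonical at a closed point $x$ lying over $q$. By \eqref{eq:local} and Lemma \ref{lem:invariants} b), the coefficient of $q$ in $\Theta_{\mathrm{Res}}$ exceeds $1$. Moreover $M'$ has multiplicity greater than $1$ at $x$. It has degree $1$ on each geometric component of a singular fiber, so $q\notin\Lambda_0$. It has degree $2$ on $G$, so a geometric fiber contains at most one geometric point of $x$. Thus $x$ and $q$ have the same residue field, and $\deg q\geq2$ if $d=8$. So $\frac14\Lambda_0+q$ has degree at least $\frac94$ and has the required properties.

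Suppose that $(S',M')$ is log canonical. Let $l=1$ and let $s=s_1$ define a general member of $\mathcal M$. Then $(S',D)$ is log canonical, and $s$ is a semistable binary form since its roots are distinct. Choose $r$ such that the invariants of degree $r$ have no common semistable zero. As $I$ runs over them, the divisors $rj\Theta_I$ move in a linear system. Fix $q\in T_K$. By semistable reduction in geometric invariant theory, over some finite extension of $\OO_q$ there is a model of the conic on which $s'$ has semistable reduction. Its special fiber induces a divisor $Q$ over $S'$, and $\xi_Q=0$ for general $I$ by \eqref{eq:local}. Lemma \ref{lem:invariants} b) gives $\theta_q\leq1$. We apply this at the finitely many base points of the linear system, and Bertini's theorem elsewhere. It follows that a general $\Theta_I$ has coefficients at most $1$. Its degree is $2+c>\frac{11}5$ by \eqref{eq:c}.
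\end{proof}

\subsubsection{Counting the points which are not good}

Let $\Sigma_2$ be the set of points $t$ with $e_t=1$ for which the divisor $\overline{g\varphi(t)}$ is geometrically reducible over its image in $Y$.

\begin{lem}\label{lem:good}
Suppose that $e_t=1$, that $t\notin\Sigma_0\cup\Sigma_1\cup\Sigma_2$, and that the closures of $\Lambda_0$ and $\Lambda_1$ in $\mathcal T$ are each \'etale over $t$. Then $t$ is good.
\end{lem}

\begin{proof}
Since $t\notin\Sigma_0\cup\Sigma_2$, the set $\Omega_t$ has a single element $Q_t$. Put $R=\OO_{B,t}$. Over the complement of finitely many closed points in $\mathcal T_R$, the surface $S'_L$ extends to a conic bundle with special fiber $Q_t$. This conic bundle and the closure of $E$ are defined by a quadratic form and a linear form on a vector bundle of rank $3$, with values in line bundles. As $\mathcal T_R$ is regular of dimension two, the bundles and the forms extend to all of $\mathcal T_R$. We obtain a model $\mathcal S'$ and a divisor $\mathcal E$ on it.

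The determinant of the quadratic form defines the closure of $\Lambda_0$. Since $t\notin\Sigma_1$, the value of the adjugate quadratic form on the linear form defines the closure of $\Lambda_1$. Both have only simple zeros on the special fiber. Hence the special fiber $\mathcal S'_0$ is smooth, and $\mathcal E_0$ is a smooth double cover of $\PP^1$. After a finite extension of $R$, the components of $\mathcal E_0$ are specializations of those of $E$, so they are disjoint $(-1)$-curves. Contracting $\mathcal E$ gives a smooth model of $S$ with special fiber $Q_t$. The anticanonical class of this fiber has square $d$, and it pulls back to $2\mathcal E_0+\frac d4G$. The latter class is positive on every curve not contained in $\mathcal E_0$. So the special fiber is a del Pezzo surface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count} in the conic bundle case]
Write an effective $\Q$-divisor on $T_K$ as $\Lambda=\sum\lambda_iq_i$, with distinct points $q_i$ over $\overline L$. The $q_i$ become sections of $\mathcal T$ over a finite cover of $B$. We compute intersection numbers there and divide by the degree of the cover. For $i\neq j$ we have
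\begin{equation}\label{eq:sections}
0\leq q_i\cdot q_j=q_i\cdot\Gamma+q_j\cdot\Gamma-\gamma.
\end{equation}
So at most one of the numbers $q_i\cdot\Gamma-\gamma/2$ is negative, and its absolute value is then at most each of the others. No coefficient of $\Lambda_2$ exceeds half its degree, hence $\Lambda_2\cdot\Gamma\geq\frac{11}{10}\gamma$. Also $\Lambda_2\cdot\Gamma\geq0$. Lemma \ref{lem:three} now gives $-\kappa^+\leq\gamma\leq10\kappa^+$, and then
\[
\Lambda_0\cdot\Gamma+\#\Sigma_0\leq44\kappa^+,\qquad
\Lambda_1\cdot\Gamma+\#\Sigma_1\leq24\kappa^+,\qquad
\Lambda_2\cdot\Gamma\leq11\kappa^+.
\]

Put $J(\Lambda)=\sum_{i\neq j}\lambda_i\lambda_j\,q_i\cdot q_j$. By \eqref{eq:sections},
\[
J(\Lambda)\leq2(\deg\Lambda)(\Lambda\cdot\Gamma)+(\deg\Lambda)^2\kappa^+.
\]
For $\Lambda$ reduced, $J(\Lambda)$ is the degree of the discriminant of its closure over $B$. So it bounds the number of points over which this closure is not \'etale. We have
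\[
J(\Lambda_0)+\#\Sigma_0\leq465\kappa^+,\qquad J(\Lambda_1)+\#\Sigma_1\leq100\kappa^+,\qquad J(\Lambda_2)\leq54\kappa^+.
\]

Let $t\in\Sigma_2$. Since $\Lambda_2$ is defined over $K$, Lemma \ref{lem:half} shows that its closure has multiplicity at least $\frac{11}{10}$ at some point of the fiber $\mathcal T_t$. Let $u$ be a fiber coordinate vanishing at this point. Extend $\ord_t$ to $\overline L$, and let $m_i$ be $\ord_tu(q_i)$ truncated to the interval $[0,1]$. The multiplicity equals $\sum\lambda_im_i$, and the local intersection number of $q_i$ and $q_j$ is at least $m_im_j$. The numbers $\lambda_im_i$ lie in $[0,1]$ and have sum at least $\frac{11}{10}$. So the contribution of $t$ to $J(\Lambda_2)$ is at least
\[
\sum_{i\neq j}(\lambda_im_i)(\lambda_jm_j)\geq\Big(\frac{11}{10}\Big)^2-1-\frac1{100}=\frac15.
\]
Hence $\#\Sigma_2\leq270\kappa^+$. By Lemma \ref{lem:good}, at most $835\kappa^+$ points with $e_t=1$ fail to be good.
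\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Models with and without cylinders}\label{sec:examples}

To apply Proposition \ref{prop:main}, we replace many smooth fibers by singular ones while keeping the total space terminal. Fiberwise modifications of this kind go back to Corti \cite{Co} and Park \cite{Pa}.

\subsection{Terminal degenerations of a fixed surface}

\begin{lem}\label{lem:degenerations}
Let $F$ be a smooth del Pezzo surface over an algebraically closed field of characteristic zero. Assume that $F$ has degree $2$, $3$, $4$, $6$ or $9$, or is a quadric, or has degree $1$ and a cuspidal anticanonical curve. Then $F\times(\A^1\setminus\{0\})$ extends to a projective family over $\A^1$ with terminal total space, relatively ample anticanonical divisor, and integral singular fiber over $0$.
\end{lem}

\begin{proof}
Let $\tau$ be the coordinate on $\A^1$. For $F=\PP^2$, blow up a smooth conic in $F\times\{0\}$ and contract the proper transform of $F\times\{0\}$ to a point of type $\frac12(1,1,1)$. The new fiber is $\PP(1,1,4)$.

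In the other cases we give a degeneration to a singular Du Val del Pezzo surface. The total space then has isolated compound Du Val singularities, so it is terminal. When weights $a_i$ are listed, we substitute $\tau^{a_i}x_i$ for each coordinate $x_i$ and divide the equation by the largest possible power of $\tau$.

(i) For the quadric, take $xy=z^2-\tau^2w^2$.

(ii) In degree $6$, take the anticanonical model of the blow-up of the plane at $(0,0)$, $(1,0)$ and $(2,\tau)$. The special fiber has a point of type $A_1$.

(iii) In degree $4$, diagonalize the pencil of quadrics, with eigenvalues $a_1,\dots,a_5$. Let $u$ be the universal polynomial in $x$ of degree at most $4$. The family is defined by the vanishing of the coefficients of $x^4$ in the remainders of $u^2$ and $xu^2$ modulo $\prod(x-\tau a_i)$. The special fiber has Segre symbol $[5]$, so it has a single singular point, of type $D_5$.

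(iv) In degree $3$, place a point of $F$ lying on its Hessian at $[0:0:0:1]$. The equation can be written $x_4^2x_1+\delta x_4x_2^2+c(x_1,x_2,x_3)=0$ with $\delta\in\{0,1\}$, and the section $x_1=0$ is reduced. If $\delta=0$, the weights $(3,1,1,0)$ give a cubic of type $D_4$. If $\delta=1$ and $c$ contains $x_3^3$, the weights $(6,3,2,0)$ give a cubic of type $E_6$. Otherwise $c$ contains $x_2x_3^2$, and the weights $(4,2,1,0)$ give a cubic of type $D_5$.

(v) In degree $2$, a flex of the branch quartic gives an equation $w^2=xy^3+ayz^3+bz^4+xc(x,y,z)$, where $c$ does not contain $y^3$. Give $(x,y,z,w)$ the weights $(6,0,2,3)$ if $a\neq0$, and $(4,0,1,2)$ if $a=0$. The special fiber is of type $E_7$ or $E_6$ respectively.

(vi) In degree $1$, write $w^2=z^3+a(x,y)z+b(x,y)$, with the cuspidal curve given by $x=0$. Then $x$ divides $a$ and $b$, and $b$ contains $xy^5$ because $F$ is smooth. The weights $(6,0,2,3)$ give a special fiber of type $E_8$.
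\end{proof}

\subsection{Construction of models without cylinders}

\begin{proof}[Proof of Theorem \ref{thm:models} a)]
If $d\geq5$ and $S(K)\neq\emptyset$, every model has a vertical cylinder by \cite[Theorem 1]{DK}. Assume the contrary. Del Pezzo surfaces of degree $5$ or $7$ and forms of $\mathbb F_1$ have rational points, so Lemma \ref{lem:degenerations} applies to $S_{\overline K}$. The resulting degeneration is defined over a finite extension $K'$ of $K$.

Let $W_0$ be a resolution of $W$ and let $\tilde W$ be its normalization in $K'$. The degeneration spreads out to a family with terminal total space over $\tilde W^\circ\times\A^1$, for a dense open subset $\tilde W^\circ\subset\tilde W$. Fix a very ample line bundle on $\tilde W$ and a section $p_0$ of it. Shrinking $\tilde W^\circ$, we may assume that $p_0$ does not vanish there. Let $p_1,\dots,p_r$ be general sections, with zero divisors $\tilde P_i$. Each $\tilde P_i$ maps birationally onto its image $P_i\subset W_0$, and $\tilde W\to W_0$ is \'etale at its generic points.

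The divisors $P_i$ are big and linearly equivalent, so their multiplicities are bounded independently of $r$. No point lies on more than $\dim W$ of them. Hence there is a rational number $0<\eta\leq\frac1{960}$, independent of $r$, such that $\Theta_0=\eta\sum P_i$ has multiplicity at most $1$ everywhere. The pair $(W_0,\Theta_0)$ is then canonical. Choose $r$ so large that $K_{W_0}+\Theta_0$ is pseudo-effective.

Restrict the family to the hypersurface $\tau p_0=p_i$. Its total space remains terminal by Bertini's theorem. Over each generic point of $\tilde P_i$, this gives a terminal model of $S_{K'}$ with ample anticanonical divisor and integral singular special fiber. Such a model is determined by the lattices it defines in the spaces of pluri-anticanonical sections. The local rings of $\tilde W$ and $W_0$ at corresponding generic points of $\tilde P_i$ and $P_i$ have the same completion. So the lattices, and with them the model, descend to $W_0$.

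Glue these models to a smooth family with generic fiber $S$. We obtain a flat projective family $V^\circ\to W^\circ$ over an open subset of $W_0$ containing the generic points of all the $P_i$. After shrinking $W^\circ$, the variety $V^\circ$ is terminal, $-K_{V^\circ}$ is relatively ample, and the fibers over points of codimension one are integral. Then $\mathrm{Cl}(V^\circ)\otimes\Q$ is generated by $K_{V^\circ}$ and pull-backs from $W^\circ$. In particular $V^\circ$ is $\Q$-factorial, of relative Picard number one.

Take a $\Q$-factorial terminalization of a projective closure of $V^\circ$ over $W_0$, and run a minimal model program over $W_0$ \cite{BCHM}. Neither operation changes $V^\circ$. The output is a model $V'\to W'$ of $\pi$, with a birational morphism $W'\to W_0$, whose discriminant contains the proper transforms of the $P_i$. Since $(W_0,\Theta_0)$ is canonical, $K_Y+\frac1{960}\Delta_Y$ is pseudo-effective on every resolution $Y$ of $W'$. By Proposition \ref{prop:main}, $V'$ contains no cylinder.
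\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Apply Theorem \ref{thm:models} a) to the completions of $\A^3$ given by \cite[Theorem 2]{DK}. For $d=1$, the construction in \cite[\S2.1]{DK} starts from any smooth del Pezzo surface of degree $1$ and an irreducible anticanonical curve on it. This curve persists on the generic fiber, and we choose it cuspidal.
\end{proof}

\subsection{An exception in degree one}

Let $F=\{w^2=f(x,y,z)\}\subset\PP(1,1,2,3)$ be a general del Pezzo surface of degree $1$, so that its anticanonical curves are smooth or nodal. Let $S$ be the surface $tw^2=f(x,y,z)$ over $\C(t)$. It is the twist of $F$ by the Bertini involution, which acts by $-1$ on $K_F^\perp$. So $S$ has Picard number one, and it is the generic fiber of a del Pezzo fibration over $\PP^1$. The next proposition proves Theorem \ref{thm:models} b). Its first step follows Park's comparison of fibers \cite{Pa}.

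\begin{prop}
Every del Pezzo fibration $\pi:V\to\PP^1$ with generic fiber $S$ contains a cylinder.
\end{prop}

\begin{proof}
The variety $U=\{tw^2=f(x,1,z),\ w\neq0\}$ is isomorphic to $\A^2\times(\A^1\setminus\{0\})$. It suffices to show that for each $t_0\in\C$ the fibers of $U$ and $V$ over $t_0$ define the same valuation. Indeed, $U\dashrightarrow V$ is then an open immersion outside a subset of codimension two, and the complement of such a subset in $U$ contains a cylinder.

Write $\pi^*t_0=mQ$. The double cover $s^2=t$ makes $V$ birational to $F\times\A^1_s$. Let $F_0$ be a fiber of this product lying over $t_0$, and let $n\in\{1,2\}$ be the ramification index there. The valuation of $\C(V)$ induced by $F_0$ has multiplicity $n$. If it is $Q$ and $t_0\neq0$, we are done. For $t_0=0$ it cannot be $Q$, because $V$ would be locally isomorphic to the quotient of $F\times\A^1$ by the diagonal involution, which is singular along a curve. So assume that it is not $Q$, and let $v$ be a divisorial valuation over $F\times\A^1$, centered in $F_0$, which induces $Q$.

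Near the fiber, choose a general effective $D_V\sim_\Q-K_V$ such that $(V,D_V)$ is terminal. Let $D$ be the corresponding horizontal divisor on $F\times\A^1$. The crepant transform of $D_V+\pi^*t_0$ differs from $D+F_0$ by a multiple of $F_0$. Log discrepancies divided by the order of $t-t_0$ are unchanged under finite covers. Comparing them at $v$ and at $F_0$, and using that $(V,D_V)$ is terminal, gives
\begin{equation}\label{eq:park}
\frac1m>\frac1n+\frac{A(v;D+F_0)}{v(t-t_0)}.
\end{equation}

Let $C\subset F_0$ be an anticanonical curve through a given point, and write $D|_{F_0}=cC+D'$ with $C\not\subset\operatorname{Supp}D'$. Then $D'\cdot C=1-c$. So $D|_{F_0}$ has multiplicity at most $1$ at a smooth point of $C$, and $D'$ has multiplicity at most $(1-c)/2$ at a node. Hence $(F_0,D|_{F_0})$ is log canonical. By inversion of adjunction, $A(v;D+F_0)\geq0$. Now \eqref{eq:park} forces $n=2$ and $m=1$. Thus $t_0=0$, $v(s)=1$ and
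\[
A(v;D+F_0)<1.
\]
The double cover is ramified at $v$. So invariant functions have even value, anti-invariant functions have odd value, and the center of $v$ is fixed pointwise.

Suppose that the center is a curve. It is then the curve $w=0$ of class $-3K_{F_0}$, whose coefficient in $D|_{F_0}$ is at most $\frac13$. So $A(v;D+F_0)\geq\frac23A(v;F_0)$, which forces $A(v;F_0)=1$. Therefore $v$ is the blow-up of this curve, and it induces the fiber of $U$ over $0$, as desired.

It remains to exclude that the center is a point. If $D|_{F_0}$ has multiplicity at most $1$ there, then $D+F_0$ stays log canonical after adding a general smooth surface through the point. This gives $A(v;D+F_0)\geq1$. So the point is a node of $C$. Choose local coordinates $(s,p,q)$, with $p$ anti-invariant and $q$ invariant, for which $v(p)+v(q)$ is maximal. The two values have different parity, and we denote them by $\alpha<\beta$. In the chart $(s,\,p/s^{v(p)},\,q/s^{v(q)})$, the center of $v$ lies in the plane $P=\{s=0\}$. It lies on no line of $P$, since the equation of such a line would give an equivariant change of coordinates increasing $v(p)+v(q)$.

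The involution exchanges the branches of $C$, so both are transversal to the coordinate axes. Hence
\[
\delta:=\ord_PD\leq2c\alpha+(1-c)\beta/2,\qquad
A(P;D+F_0)=\alpha+\beta-\delta\geq1.
\]
The proper transform $\tilde D$ meets $P$ in a divisor of weighted degree at most $\delta$. An irreducible curve in $P$ other than a line has weighted degree at least $\max(2\alpha,\beta)\geq\delta$, so its coefficient in $\tilde D|_P$ is at most $1$. Thus $\tilde D+P$ is log canonical at the generic point of the center of $v$. It follows that $A(v;D+F_0)\geq A(P;D+F_0)\geq1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} H. Abban and I. Krylov, \emph{Birational rigidity of orbifold degree 2 del Pezzo fibrations}, arXiv:1710.05328.

\bibitem{Al} V. A. Alekseev, \emph{Rationality conditions for three-dimensional varieties with a pencil of del Pezzo surfaces of degree 4}, Mat. Zametki \textbf{41} (1987).

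\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{CPPZ} I. Cheltsov, J. Park, Yu. Prokhorov and M. Zaidenberg, \emph{Cylinders in Fano varieties}, EMS Surv. Math. Sci. \textbf{8} (2021).

\bibitem{CP} G. Codogni and Zs. Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. \textbf{223} (2021).

\bibitem{Co} A. Corti, \emph{Del Pezzo surfaces over Dedekind schemes}, Ann. of Math. \textbf{144} (1996).

\bibitem{DK} A. Dubouloz and T. Kishimoto, \emph{Cylinders in del Pezzo fibrations}, Israel J. Math. \textbf{225} (2018), arXiv:1607.00840.

\bibitem{Kk} M. Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017).

\bibitem{Km} Y. Kawamata, \emph{Subadjunction of log canonical divisors for a subvariety of codimension 2}, Contemp. Math. \textbf{207} (1997).

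\bibitem{KLS} I.-K. Kim, D.-W. Lee and M. Sawahara, \emph{Cylindricity of weighted singular del Pezzo surfaces over fields of characteristic zero}, arXiv:2512.20134.

\bibitem{KPZ} T. Kishimoto, Yu. Prokhorov and M. Zaidenberg, \emph{Group actions on affine cones}, CRM Proc. Lecture Notes \textbf{54} (2011).

\bibitem{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem{KO} I. Krylov and T. Okada, \emph{Stable rationality of del Pezzo fibrations of low degree over projective spaces}, arXiv:1701.08372.

\bibitem{Pa} J. Park, \emph{Birational maps of del Pezzo fibrations}, J. Reine Angew. Math. \textbf{538} (2001).

\bibitem{PS} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), arXiv:1405.6125.

\bibitem{Pu} A. V. Pukhlikov, \emph{Birational automorphisms of algebraic threefolds with a pencil of del Pezzo surfaces}, Izv. Math. \textbf{62} (1998).

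\bibitem{Sa} V. G. Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982).

\bibitem{Sw1} M. Sawahara, \emph{Cylinders in weak del Pezzo fibrations}, arXiv:1912.09016.

\bibitem{Sw2} M. Sawahara, \emph{Cylinders in canonical del Pezzo fibrations}, arXiv:2012.10062.

\bibitem{Sw3} M. Sawahara, \emph{Notes on cylinders in smooth projective surfaces}, arXiv:2204.08864.

\end{thebibliography}

\end{document}
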